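\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\less}{\lambda_{\mathrm{ess}}}
\newcommand{\ress}{\rho_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}

\title[Robust Reconstruction with Countably Many States]
{The Threshold for Robust Reconstruction on Trees with Countably Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Markov chain indexed by a tree, whose states far from the root
are observed through heavy noise. For every ergodic reversible chain on a
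countable state space, we prove that the threshold for robust reconstruction on
the $B$-ary tree is $B\max(\lambda^2,\less)=1$. Here $\lambda$ is the norm of
the chain on functions of mean zero and $\less$ is its \emph{essential spectral
radius}. For chains that need not be reversible, we prove the analogous formula
on general trees, with the worst pair of root states. In particular, we show
that the Kesten--Stigum bound is the threshold under erasures for every finite
ergodic chain, which settles a problem of Janson and Mossel.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The reconstruction problem asks whether the states of a tree-indexed Markov
chain at a distant level carry information about the state of the root. For a
finite chain with second eigenvalue $\lambda_2$ on the $B$-ary tree, they do
when $B|\lambda_2|^2>1$ \cite{KS,MP}. This \emph{Kesten--Stigum bound} is not
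sharp in general \cite{Mos,Sly}. Janson and Mossel \cite{JM} proved that it
becomes sharp when the observations are sufficiently noisy, confirming a
conjecture of Mossel and Peres \cite{MP}. When the noise consists of erasures,
their theorem requires all transition probabilities to be positive, and they
asked whether this restriction can be removed.

In this paper we remove the restriction, and we determine the threshold when the
state space is countably infinite. A second spectral quantity then enters the
answer, and it appears to the first power instead of the second.

\subsection{Model}\label{SubSec:Model}
Let $S$ be a finite or countably infinite set. Throughout, $M$ is an
irreducible, aperiodic and positive recurrent stochastic matrix on $S$, with
stationary distribution $\pi$. We write $M^k_x$ for the $x$-th row of $M^k$,
and $\|\cdot\|$ for the $\ell^1$ norm of a signed measure. For functions,
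$\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$.

Let $T$ be an infinite, locally finite tree without leaves, rooted at $o$, and
let $|v|$ be the depth of the vertex $v$. A \emph{cutset} is a finite set $\Pi$
of vertices that meets every ray from $o$ exactly once. A vertex is
\emph{inside} $\Pi$ if it is a strict ancestor of an element of $\Pi$. The
\emph{branching number} \cite{Ly}, which we assume to be finite, is
\[
\br(T):=\inf\Bigl\{b>0:\ \inf_{\Pi}\sum_{u\in\Pi}b^{-|u|}=0\Bigr\}\ge1 .
\]
In the $B$-ary tree every vertex has $B\ge2$ children, and $\br(T)=B$.

Each vertex $v$ has a state $\sigma_v\in S$. Given $\sigma_v$, the children of
$v$ choose their states independently with law $M_{\sigma_v}$. At each vertex
$u$ of a cutset $\Pi$ we observe a symbol $Y_u$. Given the states, these symbols
are independent, with laws $N_{\sigma_u}$. We consider the three
\emph{standard noises} $N$ of \cite{JM}.
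\begin{itemize}
\item \emph{Erasure}, with $0<\delta\le1$: $Y_u=\sigma_u$ with probability
$\delta$, and otherwise $Y_u=*$.
\item \emph{Replacement}, with $0<\delta\le1$ and a distribution $\nu$ on $S$:
$Y_u=\sigma_u$ with probability $\delta$, and otherwise $Y_u$ is drawn from
$\nu$.
\item \emph{Delay}, with an integer $\ell\ge0$: $N=M^\ell$.
\end{itemize}
A statement holds for \emph{all heavy enough standard noises} if there are
$\delta_0>0$ and $\ell_0<\infty$ such that it holds whenever $\delta\le\delta_0$,
respectively $\ell\ge\ell_0$. Functions on $S$ are extended by $0$ at the
symbol $*$.

Let $\mu_x^\Pi$ be the law of $(Y_u)_{u\in\Pi}$ given $\sigma_o=x$, and put
$\mu^\Pi_\pi:=\sum_x\pi(x)\mu_x^\Pi$. When $\Pi$ is the $n$-th level, we write
$\mu_x^n$ and $\mu_\pi^n$.

\subsection{Main Results}\label{SubSec:Result}
Suppose first that $M$ is reversible. Let $\lambda$ be its operator norm on
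$L^2_0(\pi):=\{f\in L^2(\pi):\pi(f)=0\}$. For $A\subseteq S$, let
$M_A(x,y):=\one_A(x)M(x,y)\one_A(y)$, and define
\begin{equation}\label{Eq:less}
\less:=\inf_{F\text{ finite}}\|M_{S\setminus F}\|_{2\to2}.
\end{equation}
This is the distance from $M$ to the compact operators. Since $M$ is
self-adjoint, it equals the essential spectral radius of $M$ on $L^2(\pi)$. In
particular, $\less\le\lambda$.

\begin{theorem}\label{Thm:Rev}
Let $M$ be reversible, and let $T$ be the $B$-ary tree.
\begin{enumerate}
\item[(i)] If $B\max(\lambda^2,\less)<1$, then there are constants $\gamma<1$
and $C_x<\infty$ such that, for all heavy enough standard noises,
\[
\|\mu_x^n-\mu_y^n\|\le(C_x+C_y)\gamma^n\qquad(x,y\in S,\ n\ge1).
\]
\item[(ii)] If $B\max(\lambda^2,\less)>1$, then for every standard noise there
are $x,y\in S$ with
\[
\limsup_{n\to\infty}\|\mu_x^n-\mu_y^n\|>0 .
\]
\end{enumerate}
\end{theorem}

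Our second result needs neither reversibility nor regularity of the tree. It
concerns the largest distance over all pairs of root states. Define
\begin{equation}\label{Eq:rho}
\rho:=\lim_{k\to\infty}\Bigl(\sup_x\|M^k_x-\pi\|\Bigr)^{1/k},\qquad
\ress:=\lim_{k\to\infty}\Bigl(\inf_{F\text{ finite}}\sup_x
M^k(x,S\setminus F)\Bigr)^{1/k}.
\end{equation}
Both sequences in parentheses are submultiplicative. For the second one, let
$F'\uparrow S$ in the inequality
\[
M^{k+l}(x,S\setminus F')\le M^k(x,S\setminus F)\sup_yM^l(y,S\setminus F')
+\max_{y\in F}M^l(y,S\setminus F').
\]
Hence both limits exist and are infima, and $\ress\le\rho\le1$. The chain is
uniformly ergodic exactly when $\rho<1$. The number $\ress$ is the essential
spectral radius of $M$ acting on $\ell^1(S)$; see \cite{Hen} for related
formulas on general spaces. We shall only use \eqref{Eq:rho}.

\begin{theorem}\label{Thm:Unif}
Let $M$ and $T$ be arbitrary, and put
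$D(\Pi):=\sup_{x,y}\|\mu_x^\Pi-\mu_y^\Pi\|$.
\begin{enumerate}
\item[(i)] If $\br(T)\max(\rho^2,\ress)<1$, then $\inf_\Pi D(\Pi)=0$ for all
heavy enough standard noises. On the $B$-ary tree, $D$ tends to zero
exponentially fast along the levels.
\item[(ii)] If $\br(T)\max(\rho^2,\ress)>1$, then $\inf_\Pi D(\Pi)>0$ for every
standard noise.
\end{enumerate}
\end{theorem}

When $S$ is finite, $\rho=|\lambda_2|$ and $\ress=0$. We therefore obtain the
following answer to the problem in \cite[Section 1.2 and Remark 2.10]{JM}.

\begin{cor}\label{Cor:JM}
Let $M$ be any irreducible and aperiodic stochastic matrix on a finite set, with
zero entries allowed. If $\br(T)|\lambda_2|^2<1$, then under erasure noise with
$\delta$ small enough,
$\inf_\Pi\max_{x,y}\|\mu_x^\Pi-\mu_y^\Pi\|=0$. On the $B$-ary tree,
$\max_{x,y}\|\mu_x^n-\mu_y^n\|\to0$ exponentially fast.
\end{cor}

\subsection{Background and Motivation}\label{SubSec:Back}
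The closest earlier result is that of Janson and Mossel
\cite[Theorems 1.2 and 3.3]{JM}. They use a weighted $\chi^2$ discrepancy, which
contracts under $M$ and is almost additive for products when it is small. They
pass to general trees by the cutset method of Pemantle and Steif \cite{PS}. Our
proof that the root is forgotten follows the same plan. However, their
discrepancy is infinite when the laws being compared have different supports,
and their constants depend on $\min_x\pi(x)$. We use instead a functional of
Hellinger type, and estimate it over many generations at once. The constants in
this estimate depend neither on the number of generations nor on the degrees.

Large alphabets were known to behave differently. Mossel \cite{Mos} showed that
for the ferromagnetic Potts channel, reconstruction is possible when
$B\lambda>1$ and the number of states is large enough. He infers the state of a
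vertex from two descendants that agree. Kanade, Mossel and Schramm \cite{KMS}
proved a related result for block models with few revealed labels, where the
number of states grows as the revealed fraction decreases. Recently Lee
\cite{Lee} studied robust reconstruction on Galton--Watson trees with a growing
alphabet, by way of a model with labels in $[0,1]$. Gu \cite{Gu} gave criteria
for robust non-reconstruction on hypertrees with a binary alphabet, and Eldan,
Mikulincer and Pieters \cite{EMP} gave bounds for noiseless reconstruction on
spheres. To our knowledge, no threshold formula for general chains with
infinitely many states was known.

For the converse direction we use two arguments. The first is the classical
second moment method with flows \cite{KS,EKPS,MP}. There, covariances are
computed by conditioning on the last common ancestor, as is done for countable
state spaces in \cite[Lemma 3.1]{BJT}. The second adapts Mossel's rule of two
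descendants to an arbitrary reversible chain. Here we have no direct bound on
the probability of a false alarm. We obtain one from the assumption that
reconstruction fails, and thereby reach a contradiction.

\subsection{Discussion of the two thresholds}\label{SubSec:Remarks}
The two terms in $\max(\lambda^2,\less)$ describe two kinds of evidence. A small
bias in the frequencies of common states shrinks by a factor $\lambda$ in each
generation, and its information content is its square. A lineage that stays
among rare states survives with probability about $\less$ per generation, and
its information content is proportional to that probability. Section
\ref{Sec:Appl} shows that either term can be the larger one.

We also record the limits of the results. We do not treat the critical case.
Theorem \ref{Thm:Rev}(ii) says that the distance does not tend to zero, whereas
the definition of solvability in \cite{JM} asks for a positive lower limit.
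Without noise the two notions agree, since the distance is then non-increasing
in $n$. Thus $B\less>1$ is also a sufficient condition for ordinary
reconstruction. Finally, the root states in Theorem \ref{Thm:Unif}(ii) may
depend on the cutset. We do not determine the threshold for fixed root states
when $S$ is infinite and $M$ is not reversible.

\subsection{Outline}\label{SubSec:Outline}
Section \ref{Sec:Weak} bounds the information that weak observations give about
the root, under a general condition on $M$. In Section \ref{Sec:Proofs} we
verify this condition in our two settings, and then prove the converse
statements. Section \ref{Sec:Appl} applies the results to three chains on the
non-negative integers.

\section{Propagation of weak observations}\label{Sec:Weak}

\subsection{Products of independent likelihood ratios}
Let $\Phi(a):=a^2/(1+|a|)$. This function is even and convex, and
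\begin{equation}\label{Eq:Phi}
\tfrac12\min(a^2,|a|)\le\Phi(a)\le\min(a^2,|a|),\qquad
\Phi(ca)\le c^2\Phi(a)\quad(c\ge1).
\end{equation}
For a random variable $X$, write $[X]:=\bE\Phi(X)$. By convexity and
\eqref{Eq:Phi},
\begin{equation}\label{Eq:quasi}
[X+X']\le2[X]+2[X'].
\end{equation}

\begin{lem}\label{Lem:Prod}
Let $X_1,\dots,X_n$ be independent, with $X_i\ge-1$ and $\bE X_i=0$. Put
$\eta:=\sum_i[X_i]$ and $W:=\prod_i(1+X_i)-1-\sum_iX_i$. Then, for an absolute
constant $C$,
\[
\Bigl[\sum_iX_i\Bigr]\le12\eta,\qquad [W]\le C\min(\eta^{3/2},\eta).
\]
\end{lem}

\begin{proof}
Write $X_i=A_i+R_i$, where $A_i$ and $R_i$ are the centered versions of
$X_i\one_{\{|X_i|\le1\}}$ and $X_i\one_{\{|X_i|>1\}}$. By \eqref{Eq:Phi},
$\bE A_i^2\le2[X_i]$ and $\bE|R_i|\le4[X_i]$. Hence
\[
\Bigl[\sum_iX_i\Bigr]\le2\sum_i\bE A_i^2+2\sum_i\bE|R_i|\le12\eta .
\]
Since $\prod_i(1+X_i)$ is non-negative with mean one, it follows that
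$[W]\le4+24\eta$. This proves the second bound when $\eta\ge1$.

For $\eta<1$, write $W=W_1+W_2$, where $W_1:=\prod_i(1+A_i)-1-\sum_iA_i$ and
\[
W_2:=\sum_iR_i\Bigl(\prod_{j\ne i}(1+A_j)-1\Bigr)
+\sum_{|I|\ge2}\ \prod_{i\in I}R_i\prod_{j\notin I}(1+A_j).
\]
Products of the $A_i$ over different index sets are orthogonal. Therefore, by
independence and the Cauchy--Schwarz inequality,
\[
\bE W_1^2\le e^{2\eta}-1-2\eta,\qquad
\bE|W_2|\le4\eta\,(e^{2\eta}-1)^{1/2}+e^{\eta}(e^{4\eta}-1-4\eta).
\]
Thus $[W]\le2\bE W_1^2+2\bE|W_2|\le C\eta^{3/2}$.
\end{proof}

\subsection{Channels and their contraction}
\begin{definition}\label{Def:C}
Let $0<t<1$, and let $V:S\to[1,\infty)$ satisfy $\pi(V)<\infty$. We say that $M$
satisfies \emph{condition $\mathsf C(t,V)$} if there is a constant $C$ such
that, for all $k\ge1$ and $x\in S$, we can write
$M^k(x,y)-\pi(y)=\pi(y)g(y)+r(y)$, with
\[
\|g\|_\infty\le C,\qquad \pi(g^2V)\le Ct^kV(x),\qquad
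\sum_y|r(y)|V(y)\le Ct^kV(x).
\]
\end{definition}

For the rest of this section we assume $\mathsf C(t,V)$. The letter $C$ denotes
constants that depend only on $\pi(V)$ and on the constant in Definition
\ref{Def:C}.

A \emph{channel} $Q$ is a stochastic matrix from $S$ to a countable set. Its
rows $Q_x$ are absolutely continuous with respect to $\pi Q$. We regard
$d_x:=Q_x/(\pi Q)-1$ as a random variable under $\pi Q$, and define
\[
I(Q):=\sup_x\frac{[d_x]}{V(x)} .
\]
Note that $\bE|d_x|=\|Q_x-\pi Q\|\le2$. By \eqref{Eq:Phi} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:TV}
I(Q)\le\sup_x\|Q_x-\pi Q\|,\qquad \|Q_x-\pi Q\|^2\le3V(x)I(Q).
\end{equation}

We shall need to change the reference measure. Let
$H^2(P,P'):=\sum(\sqrt P-\sqrt{P'})^2$, and observe that
$\Phi(d)/4\le(\sqrt{1+d}-1)^2\le2\Phi(d)$ for $d\ge-1$. If $P$ is a distribution
dominating every $Q_x$, then the triangle inequality for $H$ and the convexity
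of $H^2$ give
\[
[d_x]\le4H^2(Q_x,\pi Q)\le8H^2(Q_x,P)+8\sum_y\pi(y)H^2(Q_y,P).
\]
Consequently, with the bracket on the right taken under $P$,
\begin{equation}\label{Eq:Change}
I(Q)\le16\bigl(1+\pi(V)\bigr)\sup_x\frac{[Q_x/P-1]}{V(x)} .
\end{equation}

\begin{lem}\label{Lem:Contr}
For every channel $Q$ and every $k\ge1$, we have $I(M^kQ)\le Ct^kI(Q)$.
\end{lem}

\begin{proof}
Both channels have reference measure $\pi Q$. Fix $x$, and take $g$ and $r$ from
Definition \ref{Def:C}. Since $\sum_y\pi(y)d_y=0$,
\[
\sum_yM^k(x,y)d_y=\sum_y\pi(y)g(y)d_y+\sum_yr(y)d_y=:X+X' .
\]
We have $\|r\|\le2+\|g\|_\infty\le C$. So convexity and \eqref{Eq:Phi} yield
\[
[X']\le C\sum_y|r(y)|[d_y]\le Ct^kV(x)I(Q).
\]
Split the sum $X$ according to whether $|d_y|\le1$ or $|d_y|>1$. Pointwise,
$\sum_y\pi(y)|d_y|\le2$. Applying the Cauchy--Schwarz inequality to each part,
we get
\[
X^2\le4\pi(g^2)\sum_y\pi(y)\Phi(d_y)+8\sum_y\pi(y)g(y)^2\Phi(d_y).
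\]
Hence $[X]\le\bE X^2\le(4\pi(V)+8)\pi(g^2V)I(Q)\le Ct^kV(x)I(Q)$. The lemma
follows from \eqref{Eq:quasi}.
\end{proof}

By \eqref{Eq:TV}, erasure and replacement noises satisfy $I(N)\le2\delta$.
Lemma \ref{Lem:Contr}, with $Q$ the identity, gives $I(M^\ell)\le Ct^\ell$ for
$\ell\ge1$. Thus $I(N)$ is as small as we wish for all heavy enough standard
noises.

\subsection{Recursion on the tree}
Define
\[
\omega(a):=\inf_{L\ge1}\bigl\{\pi(V\one_{\{V>L\}})+L^{3/2}a^{1/2}\bigr\}.
\]
This function is non-decreasing, and $\omega(a)\to0$ as $a\to0$.

\begin{lem}\label{Lem:Block}
Let $U$ be a finite set of strict descendants of a vertex $v$, and put
$k_u:=|u|-|v|$. For $u\in U$, let $Q^u$ be a channel with $I(Q^u)\le\eps_u$.
Define
\[
Q_x:=\bE\Bigl(\bigotimes_{u\in U}Q^u_{\sigma_u}\Bigm|\sigma_v=x\Bigr),\qquad
\bar\eps:=\sum_{u\in U}\eps_u .
\]
Then, for a constant $C_*\ge1$ that does not depend on the tree, on $U$ or on
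the channels,
\[
I(Q)\le C_*\Bigl(\sum_{u\in U}\eps_ut^{k_u}+\bar\eps\,\omega(\bar\eps)\Bigr).
\]
\end{lem}

\begin{proof}
Let $P:=\bigotimes_u\pi Q^u$ and $d^u_y:=Q^u_y/(\pi Q^u)-1$. Brackets are taken
under $P$, while $\bE_x$ denotes expectation over the states, given
$\sigma_v=x$. For fixed states $\sigma$, the variables $d^u_{\sigma_u}$ satisfy
the assumptions of Lemma \ref{Lem:Prod}. Let $W(\sigma)$ be the corresponding
remainder. Then
\[
\frac{Q_x}{P}-1=\sum_{u\in U}\sum_yM^{k_u}(x,y)d^u_y+\bE_xW(\sigma).
\]
Under $P$, the terms indexed by $u$ are independent, centered and at least $-1$.
By Lemmas \ref{Lem:Prod} and \ref{Lem:Contr}, the bracket of their sum is at
most $CV(x)\sum_u\eps_ut^{k_u}$.

For the remainder, put $\eta:=\sum_u\eps_uV(\sigma_u)$. Fix $L\ge1$, and let
$\eta'$ be the part of this sum where $V(\sigma_u)>L$. Either $\eta\le2\eta'$
or $\eta\le2L\bar\eps$. Jensen's inequality and Lemma \ref{Lem:Prod} thus give
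\[
[\bE_xW(\sigma)]\le C\,\bE_x\min(\eta^{3/2},\eta)
\le C(L\bar\eps)^{3/2}+C\,\bE_x\eta' .
\]
In the notation of Definition \ref{Def:C}, $M^k_x\le C\pi+|r|$. Therefore
\[
\bE_x\eta'\le C\bar\eps\,\pi(V\one_{\{V>L\}})+CV(x)\sum_u\eps_ut^{k_u}.
\]
Take the infimum over $L$, and apply \eqref{Eq:quasi} and \eqref{Eq:Change}.
\end{proof}

Fix $b$ with $1\le b<1/t$. For a vertex $v$ on or inside a cutset $\Pi$, let
\[
w(v):=\sum_ub^{-(|u|-|v|)},
\]
where $u$ ranges over the elements of $\Pi$ that equal $v$ or descend from $v$.
We call $\Pi$ \emph{reduced} if $w(v)\le1$ for all such $v$.

\begin{prop}\label{Prop:Forget}
There is $\eps_0>0$ such that, for every noise with $I(N)\le\eps_0$ and every
reduced cutset $\Pi$,
\[
\|\mu_x^\Pi-\mu_\pi^\Pi\|^2\le3V(x)w(o)\qquad(x\in S).
\]
\end{prop}

\begin{proof}
Choose $k\ge1$ with $C_*(bt)^k\le1/3$. Then choose $\eps\in(0,1]$ with
$C_*b^k\omega(\eps b^k)\le1/3$, and set $\eps_0:=\eps/(3C_*)$. Let $Q^v$ be the
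channel from $\sigma_v$ to the observations in the subtree of $v$. We show that
$I(Q^v)\le\eps w(v)$, by induction from $\Pi$ towards the root. For $v\in\Pi$
this holds because $Q^v=N$ and $w(v)=1$.

Let $v$ be inside $\Pi$. Follow each ray from $v$ for $k$ steps, stopping
earlier if it meets $\Pi$, and let $U$ be the set of endpoints. Then
$w(v)=\sum_{u\in U}b^{-k_u}w(u)$. By the Markov property, $Q^v$ is the channel
of Lemma \ref{Lem:Block}. We may take $\eps_u=\eps_0$ for $u\in U\cap\Pi$. For
the other $u\in U$ we have $k_u=k$, and we may take $\eps_u=\eps w(u)$. It
follows that
\[
\bar\eps\le\eps b^kw(v)\le\eps b^k,\qquad
\sum_u\eps_ut^{k_u}\le\bigl(\eps(bt)^k+\eps_0\bigr)w(v).
\]
Lemma \ref{Lem:Block} now gives $I(Q^v)\le\eps w(v)$. The proposition follows
from the case $v=o$ and \eqref{Eq:TV}.
\end{proof}

\section{Proof of the Main Results}\label{Sec:Proofs}

\subsection{Proof of Theorems \ref{Thm:Rev}(i) and \ref{Thm:Unif}(i)}
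We first verify the condition of Definition \ref{Def:C} in the two settings.

\begin{lem}\label{Lem:RevC}
If $M$ is reversible and $\max(\lambda^2,\less)<t<1$, then $\mathsf C(t,V)$
holds for some $V$.
\end{lem}

\begin{proof}
Choose a non-empty finite set $F$ with $\|M_{S\setminus F}\|_{2\to2}<t$, and let
$C_F:=1/\min_F\pi$. Let $(X_n)_{n\ge0}$ be a Markov chain with transition matrix
$M$, and define
\[
\tau:=\min\{n\ge0:X_n\in F\},\qquad V(x):=\bE_xt^{-\tau}.
\]
The function $x\mapsto\bP_x(\tau>j)$ equals
$M_{S\setminus F}^j\one_{S\setminus F}$. Since
$V(x)\le1+\sum_{j\ge0}t^{-j-1}\bP_x(\tau>j)$, we have $V\in L^2(\pi)$.

For $z\in F$ and $n\ge0$, put
\[
\gamma_{z,n}(y):=\frac{M^n(z,y)}{\pi(y)}-1=\frac{M^n(y,z)}{\pi(z)}-1 .
\]
Then $|\gamma_{z,n}|\le C_F$. For $y\in F$, the identity
\[
\gamma_{z,n}(y)=\Bigl\langle M^n\Bigl(\frac{\one_{\{z\}}}{\pi(z)}-1\Bigr),\,
\frac{\one_{\{y\}}}{\pi(y)}-1\Bigr\rangle
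\]
gives $|\gamma_{z,n}(y)|\le C_Ft^{n/2}$. For general $y$, the strong Markov
property gives
\[
\gamma_{z,n}(y)=\bE_y\bigl(\gamma_{z,n-\tau}(X_\tau);\tau\le n\bigr)
-\bP_y(\tau>n).
\]
Hence, by Jensen's inequality,
\begin{equation}\label{Eq:gamma}
\gamma_{z,n}(y)^2\le C_F^2\,\bE_yt^{(n-\tau)^+}\le C_F^2t^nV(y).
\end{equation}

Stopping at $\tau$ once more, we can write $M^k_x-\pi=\pi g+r$, with
\[
g:=\bE_x\bigl(\gamma_{X_\tau,k-\tau};\tau\le k\bigr),\qquad
r(y):=\bP_x(X_k=y,\tau>k)-\bP_x(\tau>k)\pi(y).
\]
Clearly $|g|\le C_F$. By \eqref{Eq:gamma} and Jensen's inequality,
$\pi(g^2V)\le C_F^2\pi(V^2)t^kV(x)$. Finally,
\[
\bP_x(\tau>k)\le\bE_x\bigl(V(X_k);\tau>k\bigr)
=t^k\,\bE_x\bigl(t^{-\tau};\tau>k\bigr)\le t^kV(x),
\]
so that $\sum_y|r(y)|V(y)\le(1+\pi(V))t^kV(x)$.
\end{proof}

\begin{lem}\label{Lem:UnifC}
If $\max(\rho^2,\ress)<t<1$, then $\mathsf C(t,1)$ holds.
\end{lem}

\begin{proof}
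Fix $s$ with $\max(\rho^2,\ress)<s<t$. Choose $m\ge1$ and a non-empty finite set
$F$ with $\sup_xM^m(x,S\setminus F)\le s^m$. Write $M^m=K+R$, where
$K(x,y):=M^m(x,y)\one_F(y)$. For a signed measure $\mu$,
\[
\mu M^{jm}=\mu R^j+\sum_{i=0}^{j-1}\mu R^iKM^{(j-1-i)m}.
\]
Here $\|\mu R^i\|\le s^{im}\|\mu\|$. Moreover,
$|\mu R^iK|\le s^{im}\|\mu\|\,\pi/\min_F\pi$, and multiplication by $M$
preserves this bound. So there is a constant $C$ such that, for every $j\ge0$,
the measure $\mu M^j$ is the sum of a measure bounded in absolute value by
$C\|\mu\|\pi$ and a measure of norm at most $Cs^j\|\mu\|$.

Fix $x$ and $k$, and let $d:=M^k_x/\pi-1$. For $0\le i\le k$, apply the
preceding statement with $\mu=M^i_x-\pi$ and $j=k-i$. Since
$\|\mu\|\le Cs^{i/2}$, there is a constant $C_1$ such that
\begin{equation}\label{Eq:tails}
\pi(|d|)\le C_1s^{k/2},\qquad
\pi\bigl((|d|-C_1s^{i/2})^+\bigr)\le C_1s^{k-i/2}\quad(0\le i\le k).
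\end{equation}
Let $g$ be $d$ truncated at $\pm C_1$, and let $r:=(d-g)\pi$. The case $i=0$
gives $\|r\|\le C_1s^k$. Also,
\[
\pi(g^2)=2\int_0^{C_1}\pi\bigl((|g|-a)^+\bigr)\,da .
\]
Divide the integral at the points $C_1s^{i/2}$, $1\le i\le k$. By
\eqref{Eq:tails}, each of the $k+1$ pieces is at most $C_1^2s^{k-1/2}$. Hence
$\pi(g^2)\le C(k+1)s^k\le C't^k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Rev}(i) and \ref{Thm:Unif}(i)]
Choose $t$ larger than the relevant maximum and smaller than $1/\br(T)$. Then
choose $b$ with $\br(T)<b<1/t$. By Lemma \ref{Lem:RevC} or Lemma
\ref{Lem:UnifC}, Proposition \ref{Prop:Forget} applies to all heavy enough
standard noises, with $V=1$ in the second case.

On the $B$-ary tree, the $n$-th level is a reduced cutset with $w(o)=(B/b)^n$.
This proves both statements about exponential decay.

On a general tree, there are cutsets with $w(o)$ arbitrarily small. If such a
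cutset has an inside vertex $v$ with $w(v)>1$, replace the part of the cutset
below $v$ by $v$ itself. This decreases both $w(o)$ and the number of inside
vertices, so after finitely many steps the cutset is reduced. Proposition
\ref{Prop:Forget} then gives $\inf_\Pi D(\Pi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Rev}(ii)}
The next lemma provides a subsolution whose positive values have a bounded
ratio. It is essential that the bound does not depend on the set $A$. The proof
begins with a truncation of the kind used for Cheeger's inequality.

\begin{lem}\label{Lem:Sub}
Let $0<b<s\le1$, and put $\kappa:=\exp(-6/(s-b))$. Suppose that $M$ is
reversible, and that $A$ is a finite set with $\|M_A\|_{2\to2}\ge s$. Then there
is a function $g:S\to[0,2]$, with non-empty support $G\subseteq A$, such that
$g\ge\kappa$ on $G$ and $Mg\ge bg$ on $S$.
\end{lem}

\begin{proof}
Since $M_A$ is self-adjoint with non-negative entries, there is $h\ge0$,
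supported in $A$, with $\|h\|_2=1$ and $\langle h,Mh\rangle\ge s$. Define
\begin{align*}
\mathcal E(f)&:=\|f\|_2^2-\langle f,Mf\rangle
=\tfrac12\sum_{x,y}\pi(x)M(x,y)\bigl(f(x)-f(y)\bigr)^2,\\
J(f)&:=(1-b)\|f\|_2^2-\mathcal E(f)-2\kappa\pi(f).
\end{align*}
Let $\chi(z):=\min\{(z-\kappa)^+,1\}$ and $\Lambda:=\log(1/\kappa)$. For $u>0$,
the substitution $z=u/a$ gives
\begin{align*}
\int_0^\infty\chi(u/a)^2\,a\,da
&\ge u^2\int_\kappa^1(z-\kappa)^2z^{-3}\,dz\ge(\Lambda-2)u^2,\\
\kappa\int_0^\infty\chi(u/a)\,a\,da
&\le\kappa u^2\int_\kappa^\infty z^{-2}\,dz=u^2 .
\end{align*}
For $0\le v\le u$, the Cauchy--Schwarz inequality gives
\begin{align*}
\int_0^\infty\bigl(\chi(u/a)-\chi(v/a)\bigr)^2a\,da
&\le(u-v)\int_v^u\!\!\int_0^\infty\chi'(z/a)^2\,\frac{da}{a}\,dz\\
&=(u-v)^2\log\frac{1+\kappa}{\kappa}\le(\Lambda+1)(u-v)^2 .
\end{align*}
Since $\mathcal E(h)\le1-s$, we obtain
\[
\int_0^\infty J\bigl(\chi(h/a)\bigr)a\,da
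\ge(1-b)(\Lambda-2)-(1-s)(\Lambda+1)-2\ge(s-b)\Lambda-5>0 .
\]
Thus the maximum of $J$ over the functions $f:S\to[0,1]$ supported in $A$ is
positive. Let $f$ be a maximizer, and let $G$ be its support, which is
non-empty. At $x\in G$, the partial derivative of $J$ with respect to $f(x)$ is
non-negative. This means that $Mf(x)\ge bf(x)+\kappa$. So $g:=(f+\kappa)\one_G$
has the required properties.
\end{proof}

We shall also use the following consequence of the Cauchy--Schwarz inequality.
For any function $Z$ of the observations on $\Pi$,
\begin{equation}\label{Eq:CS}
(\bE_xZ-\bE_yZ)^2\le\bigl(\bE_xZ^2+\bE_yZ^2\bigr)\|\mu_x^\Pi-\mu_y^\Pi\|,
\end{equation}
where the subscript now indicates the state of the root.

\begin{proof}[Proof of Theorem \ref{Thm:Rev}(ii)]
Fix a standard noise $N$. There are two cases.

\smallskip
\emph{Case 1: $B\less>1$.}
We first fix several constants. Choose $1/B<b<s<\less$, and let $\kappa$ be as
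in Lemma \ref{Lem:Sub}. Choose $\beta\in(1,Bb)$, and then $a_0\in(0,1/2]$ such
that
\begin{equation}\label{Eq:growth}
1-(1-z)^B\ge\beta z/b\qquad(0\le z\le2a_0).
\end{equation}
Put $\delta':=\delta$ for erasure or replacement, and $\delta':=b^\ell$ for
delay. Let
\[
p:=a_0\kappa/2,\qquad c:=\tfrac12\min(a_0,\delta').
\]
Choose $k\ge1$ with $\beta^kpc\ge a_0$, and put
$\eta:=\frac12\min(B^{-2k},c\kappa)$.

Suppose, for a contradiction, that $\|\mu_x^n-\mu_y^n\|\to0$ for all $x$ and
$y$. By dominated convergence,
\[
\Delta_n:=\sum_x\pi(x)\|\mu_x^n-\mu_\pi^n\|\longrightarrow0 .
\]
Choose $j_0$ such that $\Delta_{jk}\le\eta^2$ for all $j\ge j_0$. Only now do we
choose a finite set $F$, so large that
\begin{equation}\label{Eq:F}
B^{kj_0}(\pi N)(S\setminus F)\le\eta .
\end{equation}
By \eqref{Eq:less}, there is a finite set $A\subseteq S\setminus F$ with
$\|M_A\|_{2\to2}\ge s$. Take $g$ and $G$ from Lemma \ref{Lem:Sub}.

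Given the observations at level $jk$, \emph{flag} a vertex $u$ of that level if
$Y_u\in G$. For $i=j-1,\dots,0$, flag a vertex of level $ik$ if at least two of
its descendants at level $(i+1)k$ are flagged. Let $e_j(x)$ be the probability
that the root is flagged, given $\sigma_o=x$, and put $m_j:=\pi(e_j)$. When we
observe level $(j+1)k$ and condition on the states at level $k$, the vertices
$u$ of level $k$ are flagged independently, with probabilities $e_j(\sigma_u)$.

We claim that
\begin{equation}\label{Eq:lower}
e_j\ge cg\qquad(j\ge0).
\end{equation}
For $j=0$, we have $e_0\ge Ng/2\ge\delta'g/2\ge cg$. Assume \eqref{Eq:lower} for
some $j$, and observe level $(j+1)k$. \emph{Mark} each flagged vertex of level
$k$ independently with probability $p$. The probability that some vertex is
marked is $q_k(x)$, where
\[
q_0:=pe_j,\qquad q_{i+1}:=1-(1-Mq_i)^B .
\]
If $q_i\ge ag$ with $0<a\le a_0$, then $Mq_i\ge abg$, and \eqref{Eq:growth}
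gives $q_{i+1}\ge\beta ag$. Hence $q_i\ge\min(\beta^ipc,a_0)g$ for every $i$,
and in particular $q_k\ge a_0g$. The probability that exactly one vertex of
level $k$ is flagged, and that it is marked, is at most $p$. Thus, on $G$,
\[
e_{j+1}\ge q_k-p\ge a_0g-a_0\kappa/2\ge a_0g/2\ge cg .
\]
Outside $G$ there is nothing to prove, so \eqref{Eq:lower} follows.

Next we claim that
\begin{equation}\label{Eq:upper}
m_j\le\eta\qquad(j\ge0).
\end{equation}
We have $m_0=(\pi N)(G)$, and a union bound gives $m_{j+1}\le B^km_j$. So
\eqref{Eq:F} proves \eqref{Eq:upper} for $j\le j_0$. If the root has law $\pi$,
then every $\sigma_u$ has law $\pi$. By the Cauchy--Schwarz inequality, two
given vertices of level $k$ are then both flagged with probability at most
$\pi(e_j^2)$. Moreover,
\[
\pi(e_j^2)-m_j^2\le\pi(|e_j-m_j|)\le\Delta_{jk},
\]
because the flag at the root is a function of the observations. Hence, if
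$j\ge j_0$ and $m_j\le\eta$, then
\[
m_{j+1}\le B^{2k}(m_j^2+\Delta_{jk})\le2B^{2k}\eta^2\le\eta .
\]
This proves \eqref{Eq:upper}.

Finally, fix $x\in G$. By \eqref{Eq:lower} and \eqref{Eq:upper},
$e_j(x)-m_j\ge c\kappa-\eta\ge\eta$. Therefore $\Delta_{jk}\ge\pi(x)\eta$ for
all $j$, which is a contradiction.

\smallskip
\emph{Case 2: $B\less\le1<B\lambda^2$.}
Now $\less<\lambda$, so $M$ has an eigenfunction $f\in L^2_0(\pi)$ with
eigenvalue $\lambda$ or $-\lambda$. Choose $z$ with $f(z)\ne0$, and put
\[
\varphi:=\one_{\{z\}}-(\pi N)(z),\qquad\psi:=N\varphi .
\]
Here $\varphi$ is defined by this formula at $*$ as well. Then $|\varphi|\le1$
and $\pi(\psi)=0$. Furthermore, $\langle\psi,f\rangle$ equals
$\delta\pi(z)f(z)$ or $(\pm\lambda)^\ell\pi(z)f(z)$, according to the noise, and
so it is not zero. Define
\[
Z_n:=(B\lambda)^{-n}\sum_{|u|=n}\varphi(Y_u).
\]
Let the root have law $\pi$. If the last common ancestor of $u$ and $u'$ lies
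$j\ge1$ levels above them, then
$\bE\,\varphi(Y_u)\varphi(Y_{u'})=\|M^j\psi\|_2^2\le\lambda^{2j}$. Thus
\[
\sum_x\pi(x)\bE_xZ_n^2\le(B\lambda)^{-2n}B^n\sum_{j=0}^n(B\lambda^2)^j
\le\sum_{i\ge0}(B\lambda^2)^{-i}<\infty .
\]
On the other hand, $\bE_xZ_n=\lambda^{-n}M^n\psi(x)$. By the spectral theorem,
along even $n$ this converges in $L^2(\pi)$, and hence pointwise, to the
projection $\psi_*$ of $\psi$ onto the kernel of $M^2-\lambda^2$. The function
$\psi_*$ has mean zero, and it is not zero because $\langle\psi,f\rangle\ne0$.
Choose $x$ and $y$ with $\psi_*(x)\ne\psi_*(y)$, and apply \eqref{Eq:CS}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Unif}(ii)}
\begin{proof}
Fix a standard noise, and put $\ell:=0$ for erasure and replacement. At least
one of the following two cases holds, and we treat them together.
\begin{enumerate}
\item[(a)] $\br(T)\rho^2>1$. Put $r:=\rho$, choose $a\in(0,r)$ with
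$a^{-2}<\br(T)$, and let $\beta:=1$.
\item[(b)] $\br(T)\ress>1$. Put $r:=\ress$, choose $a\in(0,r)$ with
$a^{-1}<\br(T)$, and let $\beta:=a$.
\end{enumerate}
In both cases we can choose $b$ with $\beta/a^2<b<\br(T)$. By the max-flow
min-cut theorem \cite{Ly}, there is a non-negative function $\theta$ on the
vertices such that $\theta(o)=1$, each $\theta(v)$ is the sum of $\theta$ over
the children of $v$, and $\theta(v)\le Cb^{-|v|}$. Since $\theta$ sums to one on
each level,
\[
\Theta:=\sum_v\theta(v)^2(\beta/a^2)^{|v|}<\infty .
\]

Fix a cutset $\Pi$, and let $n:=\ell+\max_{u\in\Pi}|u|$. Choose $L$ with
$(r/a)^L>4a^{-n}$. In case (a), choose $f$ with $\|f\|_\infty\le1$ and
$\|M^Lf-\pi(f)\|_\infty\ge r^L/2$, and put $f_j:=M^jf-\pi(f)$. In case (b), put
$f_j:=M^j\one_{S\setminus F}$, where the finite set $F$ will be chosen below.
Because the limits in \eqref{Eq:rho} are infima, the choice in case (a) is
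possible, and in both cases
\[
Mf_j=f_{j+1},\qquad\|f_j\|_\infty\le2,\qquad\|f_L\|_\infty\ge r^L/2 .
\]
Let $j_*$ maximize $a^{-j}\|f_j\|_\infty$ over $0\le j\le L$. Our choice of $L$
forces $j_*>n$. The functions
\[
h_i:=a^if_{j_*-i}/\|f_{j_*}\|_\infty\qquad(0\le i\le n)
\]
then satisfy
\begin{equation}\label{Eq:h}
\|h_i\|_\infty\le1,\qquad\|h_0\|_\infty=1,\qquad Mh_{i+1}=ah_i\quad(i<n).
\end{equation}

In case (a), $\pi(h_0)=0$, so there are $x$ and $y$ with
\begin{equation}\label{Eq:sep}
|h_0(x)-h_0(y)|\ge1/2 .
\end{equation}
In case (b), $S$ is infinite and
$\|f_{j_*}\|_\infty\ge a^{j_*}\|f_0\|_\infty\ge a^L$. Therefore
\[
0\le h_i\le a^{-L}\sum_{j=0}^LM^j\one_{S\setminus F}.
\]
The right side decreases pointwise to zero as $F\uparrow S$. Fix $y\in S$, and
choose $F$ so large that $h_0(y)\le1/4$ and, for replacement noise,
$\nu(h_i)\le a^n$ for all $i$. Then \eqref{Eq:sep} again holds for some $x$.

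For $u\in\Pi$, define $\xi_u$ to be
\[
\delta^{-1}h_{|u|}(Y_u),\qquad
\delta^{-1}\bigl(h_{|u|}(Y_u)-(1-\delta)\nu(h_{|u|})\bigr),\qquad
a^{-\ell}h_{|u|+\ell}(Y_u),
\]
for erasure, replacement and delay, respectively. In each case
$\bE(\xi_u\mid\sigma_u)=h_{|u|}(\sigma_u)$. For every root state $z$, every
vertex $v$ inside $\Pi$ and every $u\in\Pi$, we have
\begin{equation}\label{Eq:second}
\bE_zh_{|v|}(\sigma_v)^2\le\beta^{|v|},\qquad
\bE_z\xi_u^2\le C_N\beta^{|u|},
\end{equation}
where $C_N:=4\delta^{-2}$ for the first two noises and $C_N:=a^{-2\ell}$ for
delay. In case (a), this follows from $\|h_i\|_\infty\le1$. In case (b), it
follows from $h_i^2\le h_i$ and $M^ih_i=a^ih_0\le a^i$, together with the bound
on $\nu(h_i)$.

Now let $Z:=\sum_{u\in\Pi}\theta(u)a^{-|u|}\xi_u$. By \eqref{Eq:h},
$\bE_zZ=h_0(z)$. If $u\ne u'$ in $\Pi$ have last common ancestor $v$, then
conditioning on $\sigma_v$ gives
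\[
a^{-|u|-|u'|}\,\bE_z\xi_u\xi_{u'}=a^{-2|v|}\,\bE_zh_{|v|}(\sigma_v)^2 .
\]
The sum of $\theta(u)\theta(u')$ over all such pairs is at most $\theta(v)^2$.
Hence \eqref{Eq:second} yields $\bE_zZ^2\le C_N\Theta$. By \eqref{Eq:CS} and
\eqref{Eq:sep}, we conclude that $D(\Pi)\ge1/(8C_N\Theta)$. This bound does not
depend on $\Pi$.
\end{proof}

\section{Three chains on the non-negative integers}\label{Sec:Appl}
We illustrate Theorem \ref{Thm:Rev} on $S=\{0,1,2,\dots\}$. The first chain is
the Potts channel with infinitely many states. The other two have zero or
arbitrarily small transition probabilities and are not uniformly ergodic.
\begin{enumerate}
\item[(1)] Let $0<p<1$, let $\pi$ have full support, and put
$M(x,y):=p\one_{\{x=y\}}+(1-p)\pi(y)$.
\item[(2)] Let $0<p<1/2$. The chain moves from $x$ to $x+1$ with probability
$p$, and to $(x-1)^+$ otherwise.
\item[(3)] Let $0<p<1$. The chain moves from $x$ to the sum of independent
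$\mathrm{Binomial}(x,p)$ and $\mathrm{Poisson}(1-p)$ variables.
\end{enumerate}

\begin{theorem}\label{Thm:Examples}
On the $B$-ary tree, the thresholds of Theorem \ref{Thm:Rev} for these three
chains are, respectively,
\[
Bp=1,\qquad 2B\sqrt{p(1-p)}=1,\qquad Bp^2=1 .
\]
\end{theorem}

\begin{proof}
The first chain is reversible and acts as multiplication by $p$ on the
infinite-dimensional space $L^2_0(\pi)$. Thus $\lambda=\less=p$.

The second is a birth and death chain, and so is reversible. Conjugating by
$\sqrt\pi$ gives a tridiagonal matrix with off-diagonal entries
$\sqrt{p(1-p)}$. Its only non-zero diagonal entry is $1-p$, at the origin.
Without this entry, the spectrum is the interval
$[-2\sqrt{p(1-p)},2\sqrt{p(1-p)}]$. A positive perturbation of rank one
preserves the essential spectrum and creates at most one eigenvalue outside this
interval, which here must be the eigenvalue $1$. Hence
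$\lambda=\less=2\sqrt{p(1-p)}$.

For the third chain, $\pi$ is $\mathrm{Poisson}(1)$. Two consecutive stationary
states have the law of $(W+U,W+U')$, where $W,U,U'$ are independent Poisson
variables with means $p,1-p,1-p$. So the chain is reversible. It maps $x^j$ to a
polynomial with leading term $p^jx^j$, and polynomials are dense in $L^2(\pi)$.
The orthogonal polynomials of $\pi$ therefore form a complete system of
eigenfunctions, with eigenvalues $p^j$, $j\ge0$. Thus $\lambda=p$ and $\less=0$.
\end{proof}

For the first chain, the same formula on any finite state space with at least
two states gives the threshold $Bp^2=1$. When $1/B<p<1/\sqrt B$, a fixed amount
of noise therefore suffices to hide the root for each finite alphabet, but no
amount suffices for an infinite one, however quickly $\pi$ decays.

\end{document}
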